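\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\hb}{\bar h}
\newcommand{\nh}{\hat n}
\newcommand{\sn}{\mathsf n}
\newcommand{\sd}{\mathsf d}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\fp}{\mathrm{f.p.}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\vev}[1]{\langle #1\rangle}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE\bf Higher-spin correlators beyond leading power}

\vspace{1cm}
{\bf Abstract}
\end{center}

\noindent
We study the structure constant of two protected scalar operators and one twist-two operator in planar ${\cal N}=4$ super Yang-Mills. Its large spin limit is known to all loops. We consider the corrections suppressed by powers of the spin and, at every power, resum their leading logarithms to all loops. Crossing symmetry relates these logarithms to the one-loop mixing of four-field operators of arbitrary twist. We solve this mixing problem at large spin by harmonic analysis on $SL(2,\mathbb C)$. The answer consists of explicit one- and two-fold integrals over the rapidities of flux tube excitations, and it gives the corresponding corrections to the anomalous dimension as well. At the first subleading power it agrees with the three-loop structure constant and the four-loop anomalous dimension.

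\section{Introduction}

Planar ${\cal N}=4$ super Yang-Mills is one of the few interacting conformal theories whose dimensions and structure constants can be followed to all orders in the coupling $a=\frac{g_{YM}^2N}{4\pi^2}$. Twist-two operators of large even spin $j$ are a good place to do this. Let $\gamma$ be their anomalous dimension and $C_j$ their normalized structure constant with two half-BPS scalars of dimension two. In terms of
\begin{equation}
\hb=j+1+\frac\gamma2,\qquad J^2=\hb(\hb-1),\qquad L=\psi(\hb)+\gamma_e=\log J+\gamma_e+\frac1{6J^2}+\dots
\end{equation}
and $r_h=\Gamma(h)^2/\Gamma(2h-1)$, we define $\delta\gamma$ and $\delta C$ by
\begin{align}
\gamma&=f(a)L+g(a)+\delta\gamma,\\
C_j^2&=2r_{\hb}\,\frac{d\hb}{dj}\,H(a)\,e^{-g(a)L}\,e^{-\gamma_e\gamma}\,\Gamma\Big(1-\frac\gamma2\Big)^2\,(1+\delta C).\label{Cdef}
\end{align}
Here $f(a)=2a-\zeta_2a^2+\dots$ is the cusp anomalous dimension, $g(a)=-\frac32\zeta_3a^2+\dots$, and $\delta\gamma$ vanishes at large spin. The main result of Alday and Bissi \cite{AB} is that $\delta C$ also vanishes at large spin, for a suitable function $H(a)$. Georgoudis has recently obtained $H(a)$ at any coupling from integrability \cite{Georgoudis}, which completes the leading power. The null limit for heavier external operators is studied in \cite{Belitsky}.

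Much less is known about the power corrections. They run in powers of $1/J^2$ \cite{BK,ABL}, and at low orders they can be extracted from the three-loop \cite{Eden} and four-loop \cite{HJ} structure constants. For the $1/J^2$ term of $\delta\gamma$, Basso and Belitsky proposed a L\"uscher formula \cite{BB}. For the structure constant, the best all-loop result we know of is due to Chen \cite{Chen}, who fixed the terms $a^\ell L^{\ell-1}/J^2$ by crossing. These terms are generated by the Gamma function and the exponential in (\ref{Cdef}), so they are absent from $\delta C$. The terms $a^\ell L^{\ell-2}/J^2$ depend on the dynamics of higher-twist operators and were left open there. They enter the back-to-back limit of the energy correlator \cite{Chen,CZZ}.

In this paper we compute the terms $a^\ell L^{\ell-2}$ for all $\ell$ and at every power of $1/J^2$. With $t=aL$ held fixed, we find
\begin{equation}\label{main}
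\begin{split}
\delta C&=a^2\Big(\delta C^{(2)}+\sum_{m\ge2}\omega_m(J)A_m(t)\Big)+{\cal O}(a^3),\\
\delta\gamma&=a^2\Big(\delta\gamma^{(2)}-\sum_{m\ge2}\omega_m(J)B_m(t)\Big)+{\cal O}(a^3),
\end{split}
\end{equation}
where $\delta C^{(2)}=-\frac{1+\zeta_2}{2J^2}+\dots$ and $\delta\gamma^{(2)}=\frac1{2J^2}+\dots$ are the known two-loop terms \cite{Eden}. The $m$-th term is due to operators of twist $2m$. It starts at order $J^{2-2m}$, with the asymptotic series
\begin{equation}\label{omega}
\omega_m=6\,r_{m+1}\sum_{p\ge0}\frac{(-1)^p(m+1)_p^2\,(m+p-2)!^2}{p!\,(2m+2)_p}\,\frac{\Gamma(\hb-m-p+1)}{\Gamma(\hb+m+p-1)}.
\end{equation}
For instance $\omega_2=J^{-2}-\frac32J^{-4}+\dots$ and $\omega_3=\frac3{10}J^{-4}+\dots$. Setting
\begin{equation}\label{energy}
\cF(E)=e^{-tE}-1,\qquad E_k(u)={\rm Re}\,\psi\Big(\frac{1+|k|}2+iu\Big)+\gamma_e,
\end{equation}
the functions of $t$ are
\begin{align}
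B_m&=\sum_{k=-m}^m\int du\,\mu_{m,k}(u)\,\cF\big(2E_k(u)\big),\label{Bm}\\
A_m&=\sum_{k=-m}^m\int du\,\mu_{m,k}(u)\,\big(d_{m,k}-2E_k(u)\big)\,\cF\big(2E_k(u)\big)\nonumber\\
&\quad+\fp\!\int du_1du_2\,\varrho_m(u_1,u_2)\,\cF\big(E_0(u_1)+E_0(u_2)\big).\label{Am}
\end{align}
All integrals run over the real line. With $\sigma=u_1+u_2$ and $\nu=u_1-u_2$, the weights are
\begin{align}
\mu_{m,k}&=\frac{3\pi}2\,\frac{\Pi_m(2u,ik)^2}{(m-k)!\,(m+k)!\,|\cosh\pi(u+\frac{ik}2)|^2},\label{mu}\\
\varrho_m&=\frac{3\pi}2\,\frac{\Pi_m(\sigma,\nu)^2}{\nu\sinh\pi\nu\,\cosh\pi u_1\cosh\pi u_2\,\prod_{l=1}^m(l^2+\nu^2)},\label{rho}
\end{align}
and $\fp$ is the Hadamard finite part at $\nu=0$. The polynomials $\Pi_m(\sigma,\nu)$ are defined by
\begin{equation}\label{Pi}
(m-1)\Pi_{m+1}=(2m+1)\sigma\,\Pi_m-(m+2)(m^2+\nu^2)\Pi_{m-1},\qquad \Pi_1=0,\quad\Pi_2=1.
\end{equation}
Finally $d_{m,0}=-S_1(m)$, and $d_{m,k}=S_1(|k|)+S_1(|k|-1)-S_1(m)$ for $k\neq0$, where $S_1$ is the harmonic sum. The first terms of (\ref{main}) are
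\begin{equation}\label{series}
J^2\delta C=-\frac{1+\zeta_2}2\,a^2+\Big(\frac12-\zeta_2-\zeta_3\Big)a^3L-\Big(\frac38-\frac{\zeta_2}2+2\zeta_3+\frac{13}8\zeta_4\Big)a^4L^2+\dots
\end{equation}

All statements hold order by order in $a$. Besides the leading power and the two-loop data, we use only crossing symmetry and the one-loop dilatation operator. The large spin limit is taken by matched asymptotic expansions, as is usual in this subject, and we do not give rigorous bounds on the remainders.

In section two we reduce the problem to a matrix element in a spin chain with four sites. In section three we compute this matrix element at large spin and discuss some implications. Section four lists open problems. The appendix contains the expansion in $t$ and the comparison with the literature.

\section{The power corrections}

We start from the four-point function of stress-tensor multiplets \cite{DO}. The long multiplets, of twist $\tau$ and even spin $\mathsf s$, contribute through
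\begin{equation}
{\cal H}(z,\bar z)=\sum \mathsf a_{h,\hb}\big[G_h(z)G_{\hb}(\bar z)-(z\leftrightarrow\bar z)\big],\qquad G_h(z)=z^h\,{}_2F_1(h,h;2h;z),
\end{equation}
with $h=\frac\tau2+1$ and $\hb=h+\mathsf s+1$. For twist two $\mathsf a=C_j^2/c$, where $j=\mathsf s+2$ and $c=\frac{N^2-1}4$. The other multiplets have, in the free theory, $h=m+1$ and $\hb=n+2$, with $n\ge m\ge2$ and $n-m$ even. They are degenerate, and at large $c$ their coefficients add up to
\begin{equation}\label{mft}
2r_{m+1}r_{n+2}\big(J'^2-m(m+1)\big),\qquad J'^2=(n+1)(n+2).
\end{equation}
Crossing symmetry states that the coupling dependent part of $\frac{(1-z)(1-\bar z)}{z^2\bar z^2}{\cal H}$ is invariant under $(z,\bar z)\to(1-\bar z,1-z)$. Let $y=(1-\bar z)/\bar z$. As $z\to0$ we obtain
\begin{equation}\label{crossing}
\sum_jC_j^2\,z^{\gamma/2}G_{\hb}(\bar z)\simeq\frac{c\,z}{y^3}\sum\mathsf a_{h',\hb'}\,y^{h'}{}_2F_1(h',h';2h';-y)\,G_{\hb'}(1-z),
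\end{equation}
where $\simeq$ equates the terms with a pole in $y$ or with at least two powers of $\log y$. These terms fix the large spin expansion \cite{LSPT}. Writing $C_j^2z^{\gamma/2}=2r_{\hb}\frac{d\hb}{dj}U$, a power of $y$ contributes to $U$ according to
\begin{equation}\label{inversion}
y^p\ \longrightarrow\ \frac{\Gamma(\hb-p-1)}{\Gamma(-p)^2\,\Gamma(\hb+p+1)}.
\end{equation}
On the other hand, (\ref{Cdef}) says that
\begin{equation}
U=He^{-gL}\,V(\gamma/2)\,(1+\delta C),\qquad V(t)=e^{-2\gamma_et}\,\Gamma(1-t)^2z^t.
\end{equation}

A twist-two operator on the right of (\ref{crossing}), with $h'=2+\epsilon$, gives the $\hb$ dependence
\[
\frac{e^{-2\epsilon\psi(\hb)}}{\Gamma(1-\epsilon)^2}\Big(1+\epsilon^2q(J)+{\cal O}(\epsilon^3)\Big),
\]
where the bracket is a series in $1/J^2$ without logarithms. After summing over these operators the first factor produces the leading power result, and $\epsilon$ acts on it as $-\frac12\partial_L=-\frac a2\partial_t$.

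For $h'=m+1+\gamma'/2$ with $m\ge2$, the rule (\ref{inversion}) has a double zero at $\gamma'=0$ and gives
\[
\frac{\gamma'^2}4\,e^{-\gamma'L}\,\frac{\omega_m}{6r_{m+1}}\,\big(1+{\cal O}(\gamma')\big).
\]
Every power correction therefore costs $a^2$, and every factor of $L$ costs a further $a$. For the leading logarithms we need only free OPE coefficients and the one-loop dilatation operator $a\HH$. Let $\vev{\cdot}_{n,m}$ be the expectation value in the state with labels $n,m$ that appears in the free OPE. We will find, for large $n$,
\begin{equation}\label{Idef}
\vev{\HH^2e^{-t\HH}}_{n,m}\to\frac{e^{-2tL'}}{2cJ'^2}\,I_m(t,L'),\qquad L'=S_1(n+1),
\end{equation}
with $I_m$ a polynomial in $L'$. Only this leading behavior survives as $z\to0$. The sum over $n$ follows from (\ref{inversion}) read backwards, $z\sum_n2r_{n+2}e^{-2tL'}G_{n+2}(1-z)\to V(t)$. Using (\ref{mft}) we arrive at
\begin{equation}
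\Big(\frac{\delta\gamma}2\partial_t+\delta C\Big)V(t)=a^2\Big(\frac q4\,\partial_t^2+\sum_{m\ge2}\frac{\omega_m}{48}\,I_m\big(t,-\tfrac12\partial_t\big)\Big)V(t)+{\cal O}(a^3),
\end{equation}
where the derivatives act only on $V$. The derivatives of $V$ are linearly independent functions of $z$, so this is an identity between differential operators. At $t=0$ it is the two-loop result. Hence (\ref{main}) will follow if we show that
\begin{equation}\label{goal}
I_m(t,L')-I_m(0,L')=48\big(B_m(t)L'+A_m(t)\big).
\end{equation}

\subsection{Reduction to a chain with four sites}

The states in (\ref{Idef}) are made of four fields, and $\HH$ preserves this number. In the oscillator representation each field is built on the vacuum $Z$ with two bosonic and two fermionic oscillators $a^\dagger,c^\dagger$, and a second such set $b^\dagger,d^\dagger$ \cite{Beisert}. Let $U(4)$, with generators $\mathsf E_{il}$, rotate the four sites, so that the first set is fundamental and the second antifundamental. This group and $U(2,2|4)$ form a dual pair \cite{Howe}, and physical states have zero $U(4)$ weight. The superconformal spin $j_{il}$ of two sites is their spin under $SU(2)_{il}\subset U(4)$. The dilatation operator is \cite{Beisert,Zwiebel}
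\begin{equation}\label{H}
\HH=-\frac2N\sum_{i<l}T_i\cdot T_l\,h_{il},\qquad h_{il}=S_1(j_{il})=\int_0^1\frac{dw}{2w}\big(1-{\cal R}_{il}(w)\big).
\end{equation}
Here $T_i$ are color generators, and ${\cal R}_{il}(\sin^2\theta)$ mixes the sites $i,l$ by an angle $\theta$ and averages over the relative phase. Its eigenvalue is the Legendre polynomial $P_{j_{il}}(1-2w)$.

The stress-tensor multiplet has $j=0$. The product of two of them therefore consists of the vectors invariant under $U(2)_{12}\times U(2)_{34}$. There is one such unit vector $\Omega$ in each $U(4)$ representation of highest weight $(n,m,-m,-n)$. For $m\ge2$ the superprimary has its first two columns filled by fermions, and the bosons of each set form the diagram $(n-2,m-2)$. It is an R-singlet of dimension $n+m$ and spin $n-m$, so $n,m$ are the labels used above. We will need one case of the Berezin--Karpelevich formula for spherical functions \cite{Berezin},
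\begin{equation}\label{spherical}
\vev{\Omega|{\cal R}_{23}(w)|\Omega}=\frac{P_m(1-2w)-P_{n+1}(1-2w)}{\big(J'^2-m(m+1)\big)\,w}.
\end{equation}

The state in the OPE is $\Omega$ times the color tensor $\delta^{12}\delta^{34}$, symmetrized. On it $T_2=-T_1$, $T_4=-T_3$ and $h_{12}=h_{34}=0$. Up to a sign, $\HH$ turns it into $\frac2Nf^{12e}f^{34e}$ times
\begin{equation}
\chi=(h_{13}+h_{24}-h_{14}-h_{23})\,\Omega.
\end{equation}
This color tensor is a sum of single traces. Its squared norm is $N^2(N^2-1)$, and its overlap with its own cyclic shift is half of that. From here on $\HH$ acts as the planar Hamiltonian, so
\begin{equation}\label{planar}
\vev{\HH^2e^{-t\HH}}_{n,m}=\frac{e^{-2tL'}}{2c}\vev{\Psi|e^{-t\HH'}|\Psi},\qquad \HH'=h_{12}+h_{23}+h_{34}+h_{41}-2L'.
\end{equation}
The cyclic state $\Psi$ is $\chi$ plus its image under $1\leftrightarrow3$.

\section{Large spin analysis}

Let $n\to\infty$ at fixed $m$. The sites become classical partons, and $j_{il}$ is of order $n$ unless $i,l$ are collinear or one of them is soft. The state $\Omega$ describes two jets, $(12|34)$. Since $h_{il}$ is a smooth function away from $j_{il}\ll n$, it can displace a classical configuration only there, by an $SU(2)_{il}$ rotation. Such a rotation takes two jets to two jets. At each order in $t$ we thus have only regions of type $2+2$ and $3+1$. In each of them the generators joining the two jets become commuting, and $U(4)$ contracts to a motion group \cite{Dooley}.

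\subsection{Two partons in each jet}

In the region $(12|34)$ the block $\mathsf E=(\mathsf E_{il})$, with $i=1,2$ and $l=3,4$, is $n\,\xi_i\tilde\xi_l+{\cal O}(1)$ for two unit spinors $\xi,\tilde\xi$. From $j_{il}(j_{il}+1)=\mathsf E_{il}\mathsf E_{li}$ we get $h_{il}=\log|\mathsf E_{il}|+\gamma_e+{\cal O}(n^{-2})$. Hence
\begin{align}
\HH'&\to\big(h_{12}+\log|\xi_1\xi_2|\big)+\big(h_{34}+\log|\tilde\xi_3\tilde\xi_4|\big),\\
\chi&\to\log\Big|\frac{\mathsf E_{13}\mathsf E_{24}}{\mathsf E_{14}\mathsf E_{23}}\Big|\,\Omega\to\frac1{2n^2}\Big(\frac{\det\mathsf E}{\xi_1\xi_2\tilde\xi_3\tilde\xi_4}+{\rm h.c.}\Big)\Omega.
\end{align}
The vector $\det\mathsf E\,\Omega$ is of order $n$ and invariant under $SU(2)_{12}\times SU(2)_{34}$. Doing the phase average by residues, ${\cal R}_{12}(w)$ multiplies $1/(\xi_1\xi_2)$ by $1$, $0$ or $-1$, when $w$ is below, between or above $|\xi_1|^2$ and $|\xi_2|^2$. By (\ref{H}), $h_{12}$ then acts as $-\log|\xi_1\xi_2|$, and similarly for $h_{34}$. So $\HH'\Psi=0$ in this region, and it drops out of (\ref{goal}). The same is true of $(23|41)$, while $\Psi$ has no component of order $1/n$ in $(13|24)$.

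\subsection{Three partons in one jet}

The four regions of this type are equivalent, so consider $(123|4)$. Here $\mathsf E_{i4}\to n\xi_i$ for a unit vector $\xi\in\mathbb C^3$, and $h_{i4}\to L'+\frac12\log x_i$ with $x_i=|\xi_i|^2$. States are functions of $\xi$, with measure $dx_1dx_3$, valued in the spin $m$ representation of the $SU(2)$ that fixes $\xi$. Complete $\xi$ to a unitary matrix with rows $(\xi_i,v_i)$, and let $\nh_i\in S^2$ be the Bloch vector of the spinor $v_i$. Unitarity gives
\begin{equation}\label{frame}
\sum_{i=1}^3(1-x_i)\,\nh_i=0.
\end{equation}
We write $\ket{\nh}$ for the state with zero spin along $\nh$, so that $\vev{\nh|\nh'}=P_m(\nh\cdot\nh')$.

Invariance of $\Omega$ requires $\Omega=\delta(x_3)\ket{\nh_3}/J'$, where the normalization is read from the non-oscillating term of (\ref{spherical}). The rotation ${\cal R}_{23}(w)$ moves the support to $x_3=w(x_2+x_3)$ and the axis to $-\nh_1$. Therefore
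\begin{equation}
h_{23}\,\Omega=\frac1{2J'}\Big(\log x_2\,\delta(x_3)\ket{\nh_3}-\frac{\ket{-\nh_1}}{[x_3]_+}\Big).
\end{equation}
The contact terms in $\chi$ cancel against $(h_{24}-h_{14})\Omega$, and we obtain
\begin{equation}\label{Phi}
\Psi=\frac{(-1)^m}{2J'}\frac{\Phi_m}{x_1x_3},\qquad \Phi_m=x_1\ket{\nh_1}+x_3\ket{\nh_3}-(x_1+x_3)\ket{\nh_2}.
\end{equation}
Adding the four regions in (\ref{planar}) and comparing with (\ref{Idef}), the left side of (\ref{goal}) becomes $\vev{\Phi_m|\cF(\HH')|\Phi_m}$. The measure is now $dx_1dx_3/(x_1x_3)^2$, with a cutoff to be fixed by matching.

To diagonalize $\HH'$, let $\mathsf p=v_1/\xi_1$ and let $\mathsf q$ be the spinor dual to $\bar v_3/\bar\xi_3$. The first and third rows are orthogonal, which means that the matrix with rows $\mathsf p,\mathsf q$ lies in $SL(2,\mathbb C)$. Define
\begin{equation}
X=|\mathsf p|^2=\frac1{x_1}-1=Re^s,\qquad Y=|\mathsf q|^2=\frac1{x_3}-1=Re^{-s},\qquad R\ge1.
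\end{equation}
The measure is $dXdY=2R\,dR\,ds$, which is the Haar measure. At fixed third row, $h_{12}$ acts as $S_1(j)$ on the sphere $\mathsf p\to\mathsf p+\tau\mathsf q$. The stereographic coordinate is $\mathsf z=\tau(1-x_3)/\sqrt{x_3}$, with $1+|\mathsf z|^2=(1-x_3)/x_1$. We use the standard identity on the sphere \cite{Beckner}
\[
(1+|\mathsf z|^2)^{1+\epsilon}\,|\partial_{\mathsf z}|^{2\epsilon}\,(1+|\mathsf z|^2)^{\epsilon-1}=\frac{\Gamma(j+1+\epsilon)}{\Gamma(j+1-\epsilon)},\qquad|\partial|^2=-\partial\bar\partial.
\]
Its derivative at $\epsilon=0$ shows that, on $\Phi$, $h_{12}=\log|\partial_\tau|+\gamma_e+\frac12\log x_3-\log x_1$. Likewise for $h_{23}$, with $1\leftrightarrow3$. All the potential terms cancel in $\HH'$, leaving
\begin{equation}
\HH'=\log|\mathsf q\cdot\partial_{\mathsf p}|+\log|\mathsf p\cdot\partial_{\mathsf q}|+2\gamma_e.
\end{equation}
For a fixed spinor $\lambda$, take functions of $z_1=\mathsf p\cdot\lambda$ and $z_2=\mathsf q\cdot\lambda$. On them $\HH'$ is the sum of two copies of $\log|\partial_z|+\log|z|+\gamma_e$, an operator familiar from the Regge limit \cite{Lipatov}. Its eigenfunctions are $[z]_{u,k}=|z|^{2iu-1}(z/|z|)^k$, with the eigenvalues $E_k(u)$ of (\ref{energy}). These are the one-loop energies of flux tube excitations of helicity $k/2$ \cite{flux}. The zero weight condition sets the two values of $k$ equal. Projecting on spin $m$ gives
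\begin{equation}\label{eigen}
\int_{|\lambda|=1}d\lambda\;[\mathsf p\cdot\lambda]_{u_1,k}\,[\mathsf q\cdot\lambda]_{-u_2,k}\,\ket{k;\lambda},\qquad \HH'=E_k(u_1)+E_k(u_2),
\end{equation}
where $\ket{k;\lambda}$ has spin $k$ along the Bloch vector of $\lambda$. This function belongs to the principal series $(\nu,k)$, with Casimirs $(k\pm i\nu)^2-1$, and has $\partial_s=i\sigma$. By the Plancherel theorem for $SL(2,\mathbb C)$ \cite{GGV} these functions are complete.

The state $\Phi_m$ extends into the neighboring regions in three ways. The edges $x_3\to0$ and $x_1\to0$ lead to the $2+2$ regions, where $\HH'\Psi=0$. For $s\to\pm\infty$ two adjacent partons are soft. There $\Phi_m\to\pm(\ket{\nh_3}-\ket{-\nh_1})$, which is annihilated by $\partial_s$ and by both Casimirs, since each term depends only on the direction of one spinor. So $\sigma=\nu=0$ and $|k|=1$, and the energy $2E_1(0)$ vanishes again. The only tail that matters for (\ref{goal}) is $R\to\infty$, where partons 1 and 3 are soft:
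\begin{equation}\label{tail}
R\,\Phi_m\to\phi(s)=e^{-s}\ket{\nh_1}+e^s\ket{-\nh_1}-2\cosh s\,\ket{\nh_2},\qquad\nh_1\cdot\nh_2=-\tanh s.
\end{equation}

\subsection{The spectral weights}

We can view $\Phi_m$ as a symmetric traceless tensor of rank $m$ on $H^3=SL(2,\mathbb C)/SU(2)$. Then $\partial_s$ is a Killing vector and $dXdY$ is $1/\pi$ times the volume. The functions $X,Y$ are embedding coordinates, so their Hessians are proportional to the metric. Moreover $\nh_1=\nabla\log X$ and $\nh_3=-\nabla\log Y$.

Each of the three terms in (\ref{Phi}) has the form $\eta\ket{\nh}$ with $\eta\nh=\nabla\varphi$. By (\ref{frame}), $\varphi$ is $\log(1-x_1)$, $-\log(1-x_3)$ and $\log(x_1/x_3)$ respectively. In all three cases $\partial_s\varphi-\eta$ is constant. The level sets of $\varphi$ are linear in $X,Y$ and hence umbilic, so
\begin{equation}\label{umbilic}
\nabla_a\nh_b=\kappa(\delta_{ab}-\nh_a\nh_b)+\nh_a\alpha_b,\qquad\partial_s(\eta\nh)=\nabla\eta=\eta'\nh+\eta\,\alpha,
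\end{equation}
for some scalars $\kappa,\eta'$ and a vector $\alpha\perp\nh$. Encode $\ket{\nh}$ as $\sn^m$, where $\sn=e\cdot\nh$ and $e^2=0$. The gradient is $\sd=e\cdot\nabla$. Minus its adjoint, acting on rank $m$, is
\[
\dv=\frac2{m^2}\,\nabla\cdot\Big[\Big(\frac12+e\cdot\partial_e\Big)\partial_e-\frac e2\,\partial_e^2\Big].
\]
Substituting (\ref{umbilic}) we find that the curl $\epsilon_{abc}e_a\nabla_b\partial_{e_c}$ annihilates $\eta\sn^m$, and that
\begin{align*}
\sd(\eta\sn^{m-1})&=\partial_s(\eta\sn^m)-(m-1)\kappa\,\eta\sn^m,\\
\dv(\eta\sn^{m+1})&=\partial_s(\eta\sn^m)+(m+2)\kappa\,\eta\sn^m.
\end{align*}
Eliminating $\kappa$ and adding the three terms,
\begin{equation}\label{rec}
{\rm curl}\,\Phi_m=0,\qquad(2m+1)\,\partial_s\Phi_m=(m-1)\dv\Phi_{m+1}+(m+2)\,\sd\Phi_{m-1}.
\end{equation}
The curl is the Casimir proportional to $k\nu$. The components with $k\ne0$ are therefore supported at $\nu=0$ and are fixed by the tail (\ref{tail}).\footnote{We were led to look for this property by the selection rule for structure constants found in \cite{selection}.}

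Consider first $k=0$. On these components $\dv\sd=-(m^2+\nu^2)$ at rank $m-1$, as one checks on $X^{-1+i\nu}(e\cdot\nh_1)^{m-1}$. So the $k=0$ spectral density of $\Phi_m$ is that of the scalar $D_m=\dv^m\Phi_m$, divided by $\prod_{l=1}^m(l^2+\nu^2)$. From (\ref{rec}),
\begin{equation}\label{Drec}
(2m+1)\,\partial_sD_m=(m-1)D_{m+1}-(m+2)(m^2+\nu^2)D_{m-1}.
\end{equation}
For the initial conditions we eliminate $\nh_2$ with (\ref{frame}). With $W=X+Y+2$,
\begin{equation}
\Phi_1=\sd\log\frac XY,\qquad\Phi_2=\sd^2\big[W\log W-(1+X)\log X-(1+Y)\log Y\big].
\end{equation}
The Laplacian acts as $\Delta F(X)=X^2F''+3XF'$ and $\Delta F(W)=W(W-4)F''+3(W-2)F'$, and $\dv^2\sd^2=\Delta(\Delta-3)$. We obtain $D_1=0$ and $D_2=12/W$. Hence $D_m=i^{m-2}\Pi_m(\sigma,\nu)D_2$, with the polynomials (\ref{Pi}).

Now $W=4\cosh^2\frac r2$, where $r$ is the distance to the point $X=Y=1$. The radial transform of $1/W$ is the sine transform of $\tanh\frac r2$, which equals $\pi/\sinh\pi\nu$. At fixed $\nu$, the distribution of $\sigma$ is the Fourier transform of the spherical function $\frac{\sin\nu s}{\nu\sinh s}$. So the spectral density of $1/W$ is
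\begin{equation}\label{density}
\frac{\pi\,d\nu}{\sinh^2\pi\nu}\times\frac{\sinh\pi\nu\;d\sigma}{4\nu\cosh\pi u_1\cosh\pi u_2}.
\end{equation}
It follows that the $k=0$ density of $\Phi_m$ is $48\varrho_m\,du_1du_2$, with $\varrho_m$ given in (\ref{rho}).

Next consider the tail. For $k\ge0$, up to signs and pure exponentials in $s$, the components of $\phi$ with spin $\pm k$ along $\nh_1$ are
\[
\phi_{\pm k}=\frac{2F_m}{\sqrt{(m-k)!\,(m+k)!}},\qquad F_m=(-1)^m(m+k)!\,\cosh s\;P_m^{-k}(\tanh s).
\]
The recursion relations of Legendre functions imply that $F_m$ obeys (\ref{Drec}) with $\nu^2=-k^2$, also for $m<k$. Up to exponentials, $F_1=0$ and $F_2=-3e^{-ks}/\cosh s$. Since $\phi_k(s+i\pi)=\pm\phi_k(s)$, its Fourier transform is fixed by the residue at $s=i\pi/2$, to which exponentials do not contribute. At $\sigma=2u$ the transform of $F_m$ thus has modulus $3\pi|\Pi_m(2u,ik)/\cosh\pi(u+\frac{ik}2)|$. The norm per unit $\log R$ is $2\int ds\,|\phi_k|^2$, so its spectral density is $48\mu_{m,k}\,du$, with $\mu_{m,k}$ given in (\ref{mu}). For $|k|=1$ the transform is singular at $u=0$. This is the zero mode found above, and it is removed by $\cF(2E_1)={\cal O}(u^2)$.

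\subsection{Matching}

The tail makes the matrix element grow linearly with a cutoff $\log R<\Lambda$. To get the constant term we need the phase shift of (\ref{eigen}). At large $R$, and for $k\ge0$, this function behaves as
\[
\frac{e^{i\sigma s}}R\Big(c_+R^{i\nu}\ket k+c_-R^{-i\nu}\ket{-k}\Big).
\]
The first term comes from generic $\lambda$ and is the Jacobi moment $\int_0^1dw\,w^{k-1+i\nu}P^{(0,2k)}_{m-k}(2w-1)$. The second comes from $\mathsf p\cdot\lambda\approx0$ and is the complex beta integral $\frac1\pi\int d^2z\,[z]_{u_1,k}[1-z]_{-u_2,k}$. Up to signs,
\begin{equation}
\begin{split}
c_+&=\frac{\Gamma(k+i\nu)\,\Gamma(m+1-i\nu)}{\Gamma(k+1-i\nu)\,\Gamma(m+1+i\nu)},\\
c_-&=\frac{\Gamma(k-i\nu)\,\Gamma(\frac{1+k}2+iu_1)\,\Gamma(\frac{1+k}2-iu_2)}{\Gamma(k+1+i\nu)\,\Gamma(\frac{1+k}2-iu_1)\,\Gamma(\frac{1+k}2+iu_2)}.
\end{split}
\end{equation}
For small $\nu$ at fixed $\sigma=2u$ we get $c_+/c_-=\pm e^{2i\nu\delta+{\cal O}(\nu^3)}$, where $\delta=d_{m,k}-E_k(u)$.

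Overlaps of Casimir eigenfunctions on $\log R<\Lambda$ are Wronskians at the cutoff. Near $\nu=0$ they are therefore those of free waves on an interval of length $\Lambda+\delta$, and different $|k|$ do not mix. Each component at $\nu=0$ contributes its density times $\Lambda+\delta$. For $k=0$ the continuum contributes in addition the finite part of its spectral integral, exactly as for the sine transform of a function that tends to a constant. Thus
\begin{multline}\label{cut}
\frac1{48}\vev{\Phi_m|\cF(\HH')|\Phi_m}=\sum_{k=-m}^m\int du\,\mu_{m,k}\,(\Lambda+d_{m,k}-E_k)\,\cF(2E_k)\\
+\fp\!\int du_1du_2\,\varrho_m\,\cF\big(E_0(u_1)+E_0(u_2)\big).
\end{multline}

It remains to fix $\Lambda$. Configurations with 1 and 3 soft belong both to $(123|4)$ and to $(341|2)$. The variable $\log R$ equals $2L'-h_{34}-h_{41}$ in the first region and $2L'-h_{12}-h_{23}$ in the second. The sum of these two operators is $2L'-\HH'$, which is $2L'-2E_k(u)$ on the tail. To count each configuration once we assign half of this length to each region:
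\begin{equation}
\Lambda=L'-E_k(u).
\end{equation}
Substituting in (\ref{cut}) gives (\ref{goal}), with $B_m$ and $A_m$ as in (\ref{Bm}) and (\ref{Am}). This completes the derivation of (\ref{main}), our main result.

\subsection{Implications for the first power correction}

For $m=2$ we have $\mu_{2,k}=\frac\pi{16}\binom4{2+k}|\cosh\pi(u+\frac{ik}2)|^{-2}$. The multiplicities count the six scalars, eight fermions and two gluons of the flux tube. So $B_2$ has the form of the L\"uscher correction proposed in \cite{BB}, here obtained from crossing. The structure constant has in addition a two-scalar continuum. At large $t$ this continuum dominates. Using $E_0(u)=-2\log2+7\zeta_3u^2+\dots$ we find
\begin{equation}
A_2(t)\to-\frac{3\pi}8\,16^{\,t}.
\end{equation}
The leading logarithms thus turn $J^{-2}$ into $J^{-2+4a\log2}$. The exponent is minus twice the one-loop mass of the scalar.

The energy correlator is written in \cite{Chen} in terms of a function ${\cal C}$. It is the coefficient of $1/J^2$ in $C_j^2/(2r_{\hb})$, relative to the leading power, with logarithms $\log J+\gamma_e$. Expanding (\ref{Cdef}),
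\begin{equation}\label{calC}
{\cal C}=\frac{f^2}4-\frac g6-\Big(\frac f6+J^2\delta\gamma\Big)\Big(\gamma_e+\psi\Big(1-\frac\gamma2\Big)\Big)+J^2\delta C.
\end{equation}
The term with $f/6$ gives the tower $\frac13\zeta_\ell\,a^\ell L^{\ell-1}$ of \cite{Chen}, and (\ref{main}) now determines the next tower for all $\ell$. In particular the coefficient singled out there as needed for N$^4$LL accuracy is, in the planar theory,
\begin{equation}\label{C42}
{\cal C}\big|_{a^4L^2}=-\frac38+\frac{\zeta_2}2-\frac32\zeta_3-\frac{23}8\zeta_4-\frac12\zeta_2\zeta_3.
\end{equation}

\section{Conclusions}

We have extended the all-loop large spin formula for the twist-two structure constant to the leading logarithms of all its power corrections. Twist $2m$ in the crossed channel first contributes at order $J^{2-2m}$, and its mixing problem can be solved in closed form for every $m$. The result is limited to the planar theory and to leading logarithms. Several questions remain.

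\begin{itemize}
\item The four-loop terms in (\ref{series}) and (\ref{C42}) are predictions. They could be tested by expanding the all-spin result of \cite{HJ}, which we have not done.
\item Is there a version of (\ref{Am}) at finite coupling? The factor $1/((1+\nu^2)(4+\nu^2))$ in $\varrho_2$ also appears for a singlet pair of scalars in the OPE of null Wilson loops \cite{BSV}, which suggests where to look.
\item The subleading logarithms need the two-loop dilatation operator. It would be interesting to see whether the $SL(2,\mathbb C)$ structure survives.
\item The reduction to (\ref{H}) does not use the planar limit. Solving it at finite $N$ would give the non-planar leading logarithms.
\end{itemize}

\appendix

\section{Expansions and comparison with available results}

Let $x=\frac12+iu$ and $\vev F=\frac\pi2\int du\,F/\cosh^2\pi u$. Shifting the contour gives
\begin{equation}\label{shift}
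\vev{F(x+1)-F(x)}=\mathop{\rm Res}_{x=1}\frac{\pi^2F(x)}{\sin^2\pi x},\qquad\vev{x^{-p}}=p\,\zeta_{p+1}.
\end{equation}
Set ${\cal E}=2E_0=S_1(x-1)+S_1(-x)$ and $w=\frac1{x(1-x)}$, so that $2E_2={\cal E}+w$. We use (\ref{shift}), the reflection $S_1(-x)-S_1(x-1)=\pi\cot\pi x$ and the Euler sum $\vev{S_1(x-1)/x^2}=-\frac54\zeta_4$. The moments we need are
\begin{gather*}
\vev{{\cal E}}=-2,\qquad\vev{{\cal E}^2}=8-2\zeta_2,\qquad\vev w=2\zeta_2,\qquad\vev{w^2}=4\zeta_2+4\zeta_3,\\
\vev{w^3}=12\zeta_2+12\zeta_3+6\zeta_4,\qquad\vev{w{\cal E}}=-6\zeta_3,\\
\vev{w^2{\cal E}}=-12\zeta_3-11\zeta_4,\qquad\vev{w{\cal E}^2}=16\zeta_4.
\end{gather*}
In the fermion integrals we shift $u\to u-\frac i2$, which turns $\sinh^2$ into $-\cosh^2$ and $2E_1$ into ${\cal E}+1/x$. Then
\begin{align}
B_2&=\frac18\big\langle e^{-t{\cal E}}(6-8e^{-t/x}+2e^{-tw})\big\rangle\nonumber\\
&=\frac{\zeta_2}2\,t+\Big(\frac{\zeta_2}2+\zeta_3\Big)t^2+\Big(\frac78\zeta_4+\zeta_3-\frac{\zeta_2}2\Big)t^3+\dots\label{B2}
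\end{align}
Up to a constant, the single integrals in $A_2$ are $B_2'+\frac18\vev{e^{-t{\cal E}}(-9+4e^{-t/x}+2e^{-tw})}$. They give
\begin{equation}\label{single}
\Big(2\zeta_3-\frac34\Big)t+\frac18\big(21\zeta_4+8\zeta_3-5\zeta_2-12\big)t^2+\dots
\end{equation}

In the double integral we first average $E=E_0(u_1)+E_0(u_2)$ over $\sigma$, with the second factor of (\ref{density}). By Barnes' first lemma,
\[
\int d\sigma\,\Big|\Gamma\Big(\frac{1+\epsilon}2+iu_1\Big)\Gamma\Big(\frac{1+\epsilon}2+iu_2\Big)\Big|^2\propto\frac{\Gamma(1+\epsilon)^2\,|\Gamma(1+\epsilon+i\nu)|^2}{\Gamma(2+2\epsilon)}.
\]
Two derivatives in $\epsilon$, together with the elementary average of $1/\cosh^2\pi u_1$, give
\begin{gather*}
\overline E=2E_1(\nu)-2,\qquad\overline{E^2}=8-2\zeta_2-8E_1(\nu)+{\cal Z},\\
{\cal Z}=4E_1(\nu)^2+\frac1{\nu^2}-\frac{\pi^2}{2\sinh^2\pi\nu}-\frac{\pi\coth\pi\nu}{2\nu}.
\end{gather*}
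The remaining integral is
\[
M[F]=\fp\!\int\frac{3\pi F\,d\nu}{(1+\nu^2)(4+\nu^2)\sinh^2\pi\nu}=-2\Big\langle\frac F{1-x^2}-\frac F{4-x^2}\Big\rangle,\qquad x=i\nu,
\]
for even $F$. Partial fractions and (\ref{shift}) give
\[
M[1]=-\zeta_2-\frac18,\quad M[E_1]=\frac32\zeta_3-\frac{\zeta_2}2-\frac34,\quad M[{\cal Z}]=6\zeta_2+6\zeta_3-\frac{27}2\zeta_4-\frac{11}4.
\]
In the last integral, $4\,{\rm Re}[S_1(i\nu)^2]$ contributes $3\zeta_2-4\zeta_4-\frac52$, and the rest of ${\cal Z}$ is elementary. The double integral is therefore
\begin{equation}\label{double}
\Big(\frac54-\zeta_2-3\zeta_3\Big)t+\Big(\frac98+\frac98\zeta_2-3\zeta_3-\frac{17}4\zeta_4\Big)t^2+\dots
\end{equation}
The sum of (\ref{single}) and (\ref{double}) gives (\ref{series}).

We now compare with results that were not used as input. The expansion of the three-loop structure constant \cite{Eden} is given in eq.~(S6) of \cite{Chen}:
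\begin{equation}
{\cal C}\big|_{a^3L}=\frac12-\frac{\pi^2}{12}-\frac{\pi^4}{108}-\zeta_3.
\end{equation}
Our formula (\ref{calC}) gives $-\frac13\zeta_2^2+\frac12\zeta_2+(\frac12-\zeta_2-\zeta_3)$, which is the same. This tests the continuum, the phase shifts and the matching together.

For the anomalous dimension, (\ref{B2}) gives
\begin{equation}
J^2\delta\gamma=\frac{a^2}2-\frac{\zeta_2}2\,a^3L-\Big(\frac{\zeta_2}2+\zeta_3\Big)a^4L^2+\dots
\end{equation}
The three-loop term agrees with eq.~(S4) of \cite{Chen}. The four-loop term agrees with the coefficient $-(256\zeta_3+\frac{64}3\pi^2)(a/4)^4$ in eq.~(C.3) of \cite{BF}, which includes wrapping.

Finally we test twist six. Here $\Pi_3=5\sigma$. The integrals $e_k=\frac\pi2\int du\,u^2E_k/|\cosh\pi(u+\frac{ik}2)|^2$ obey $e_1=-e_0$, $e_2=e_0+\frac12-\frac14\zeta_2$ and $e_3=e_1+\zeta_2-\frac32$. Hence
\begin{equation}
B_3=-\frac56(20e_0+30e_1+12e_2+2e_3)\,t+\dots=\frac56(\zeta_2-3)\,t+\dots
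\end{equation}
and the coefficient of $a^3L/J^4$ in $\delta\gamma$ is $\frac34+\frac12\zeta_2$. In the three-loop result of \cite{DM}, the power suppressed coefficient of $L$ is, in our normalization, $\hat S_{-4}+\hat S_{-2}^2-\zeta_2\hat S_{-2}+{\cal O}(J^{-6})$. The hats denote harmonic sums with their limits subtracted, $\hat S_{-2}=\frac1{2J^2}-\frac1{2J^4}+\dots$ and $\hat S_{-4}=\frac1{2J^4}+\dots$. The two results agree.

\end{document}
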